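\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sq}{\mathbb{S}[G]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FA}{\F_{\A}}
\newcommand{\Fq}{\F_{\A_q}}
\newcommand{\FCK}{\F_{CK}}
\newcommand{\qaX}{\mathcal{X}_{\A_q}}
\newcommand{\X}{\mathcal{X}_{CK}}
\newcommand{\Burn}{\mathscr{B}}
\newcommand{\cube}{\underline{2}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\flip}[1]{\widehat{#1}}
\newcommand{\Tb}{\underline{\overline{T}}}
\newcommand{\qTHH}{\operatorname{qTHH}}
\newcommand{\qHH}{\operatorname{qHH}}
\newcommand{\IMC}{\operatorname{IMC}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
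\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Quantum THH and the bar construction on tangles]{Quantum topological Hochschild homology and the bar construction on tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmechet, Gerhardt, and Willis proved that the quantum topological Hochschild homology of the spectral Chen-Khovanov bimodule of a tangle is the quantum annular Khovanov spectrum of its closure. We give a short proof of their theorem, for every cyclic group and with all gradings. The comparison map is obtained by closing up the bar construction on crossingless matchings in the annulus, so that none of its saddles meets the seam. We show that it is an equivalence by combining a triangularity argument at $q=1$ with the positivity of the quantum annular TQFT.
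\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To an $(n,n)$-tangle $T$, Chen and Khovanov \cite{CK} and Stroppel \cite{Str} attach a complex of bimodules over the \emph{platform algebra} $A^n=\prod_k A^{n-k,k}$. Beliakova, Putyra, and Wehrli \cite{BPW} showed that its Hochschild homology is the annular Khovanov homology of the closure $L$ of $T$. They also deformed both theories. Inserting a power of a unit $q$ into the last Hochschild face map gives \emph{quantum Hochschild homology} $\qHH$, and the resulting invariant of $L$ is its \emph{quantum annular homology}.

These constructions have stable homotopy refinements. Lawson, Lipshitz, and Sarkar \cite{LLS22} lifted the platform algebras and bimodules to spectral categories $\mathcal{A}^{n-k,k}$ and bimodules $\X^{n-k,k}(T)$, and identified their topological Hochschild homology with the annular Khovanov spectrum. Akhmechet, Krushkal, and Willis \cite{AKW} refined quantum annular homology when $q$ has finite order, and Cantero-Mor\'an, Garc\'ia-Rodrigo, and Silvero \cite{CGS} treated infinite order. Akhmechet, Gerhardt, and Willis \cite{AGW} then defined \emph{quantum topological Hochschild homology} $\qTHH$ and a spectrum $\qaX(L)$ for every cyclic group, and proved the following theorem. Our purpose is to give it a simpler proof.

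\begin{theorem}[{\cite[Theorem 1.1 and Section 8.2]{AGW}}]\label{thm:main}
Let $G=\langle q\rangle$ be a finite or infinite cyclic group, and let $T$ be an $(n,n)$-tangle diagram with annular closure $L$. For each $0\le k\le n$ there is a weak equivalence of spectra with $G$-action, preserving the quantum grading,
\[
\qTHH\bigl(\mathcal{A}^{n-k,k}\wedge\Sq;\ \X^{n-k,k}(T)\wedge\Sq\bigr)\simeq \qaX(L;n-2k),
\]
where the right side is the summand in annular degree $n-2k$. Summing over $k$ gives
\[
\qTHH\bigl(\mathcal{A}^{n}\wedge\Sq;\ \X(T)\wedge\Sq\bigr)\simeq \qaX(L).
\]
\end{theorem}

We take from \cite{AGW} only the definitions of the two sides. Their comparison of $\qaX(L)$ with the model of \cite{AKW} is a separate theorem, which we do not use or reprove.

\subsection{An overview of the proof of Theorem \ref{thm:main}}

As in \cite{LLS22,AGW}, we augment the cyclic bar construction by the annular invariant and apply Whitehead's theorem. Each of these two steps is simplified.

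The first step is to construct the augmentation. In \cite{AGW} the circles representing a Hochschild chain avoid the seam of the annulus, so the last face map drags a matching across it. These moves are made coherent using a $2$-category of divided cobordisms decorated by powers of $q$, a coherent choice of generators, and a lax $2$-functor defined on all such cobordisms. We instead close up the tangles
\[
\Tb\,(\flip{a}_0a_0)\,(\flip{a}_1a_1)\cdots(\flip{a}_ma_m),\qquad m\ge -1,
\]
where the $a_i$ are crossingless matchings and $\Tb$ is $T$ with some strands added. Every face map, including the last one and the augmentation, is then a sequence of saddles away from the seam. Coherence follows from the hexagon relation for ordinary cubes of resolutions. The Hochschild twist appears afterwards, when we choose bases, through a single application of the defining relation of \cite{BPW}.

The second step is to check that the augmentation is an equivalence. In \cite{AGW} this rests on a trace identity for $(n,m)$-tangles, whose exact powers of $q$ must be computed and matched with grading shifts. We compute no powers of $q$ in this step. At $q=1$ the augmentation has a unitriangular submatrix of full size. The quantum matrix has nonnegative coefficients, so its corresponding submatrix is triangular with powers of $q$ on the diagonal.

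Several ingredients are borrowed. The augmentation at $q=1$, Lemma \ref{lem:retained}, and the idea of sliding turnbacks around the annulus come from \cite[Section 5]{LLS22}. The vectors in Lemma \ref{lem:matching} are those of \cite[Section 6]{CK}. Lemma \ref{lem:trace} is an instance of the trace relation of \cite{BPW}, and a special case appears in \cite[Section 5.4]{AGW}. The bar construction on crossingless matchings is a known model for Rozansky's projector \cite{Roz,HRW}. Lemma \ref{lem:shuffle} is a variant of \cite[Proposition 4.3]{LLS17}. The published results that we rely on are stated in Section \ref{sec:background}.

\section{Background}\label{sec:background}

\subsection{The annular TQFTs}

Let $R=\Z[q^{\pm1}]$. The annulus $\A$ has a fixed radial \emph{seam}, whose product with $[0,1]$ is the \emph{membrane}. Tangles are read from left to right and are taken up to horizontal rescaling, so identity tangles may be inserted or deleted. The closure $[U]\subset\A$ of a tangle $U$ is formed by gluing its two ends along the seam, with the lower strands innermost. The seam is cooriented from left to right.

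Let $Z\subset\A$ be a closed $1$-manifold. A \emph{generator} $x\in\Gen(Z)$ labels each trivial circle by $1$ or $X$ and each essential circle by $v_+$ or $v_-$. Its quantum degree is $\#1-\#X$ and its annular degree is $\#v_+-\#v_-$. Let $\F$ be Khovanov's TQFT, associated to $\Z[X]/(X^2)$. If we identify $v_+$ with $1$ and $v_-$ with $X$, then $\F$ never raises the annular degree, and the annular TQFT $\FA$ is the part which preserves it. The matrix of a saddle has entries $0$ and $1$.

The quantum annular TQFT $\Fq$ of \cite{BPW} assigns to each $Z$ transverse to the seam a free $R$-module with a basis indexed by $\Gen(Z)$. Each basis element is determined up to a power of $q$. We use the following properties.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:pos} The matrix of $\Fq(\Sigma)$ has entries in $\Z_{\ge0}[q^{\pm1}]$, and at $q=1$ it becomes the matrix of $\FA(\Sigma)$ \cite[Lemma 2.17]{AKW}. In particular, an entry $0$ lifts to $0$ and an entry $1$ lifts to a power of $q$.
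\item\label{Q:trace} Away from the seam and membrane, $\Fq=\F\otimes R$, with generators represented by disks, dotted when the label is $X$. Isotopies preserving the membrane do not change $\Fq(\Sigma)$. Suppose $\Sigma'$ is obtained from $\Sigma$ by pushing a piece $Y$ through the membrane in the direction of the coorientation, where $Y$ is a dotted cobordism between flat $(0,2n)$-tangles. Then
\[
\Fq(\Sigma)=q^{-\deg Y}\Fq(\Sigma'),\qquad \deg Y=\chi(Y)-2\,\#\{\text{dots}\}-n.
\]
These are the defining relations of \cite[Section 6.2]{BPW}, with the sign convention of \cite{AGW}.
\item\label{Q:mon} Adding an innermost or outermost essential circle which meets the seam once tensors $\Fq(Z)$ with $R\langle v_+,v_-\rangle$, naturally in $Z$ and compatibly with bases \cite[Theorem 6.3]{BPW}.
\end{enumerate}

\subsection{Platform algebras and tangle bimodules}

Let $B^n$ be the set of crossingless matchings of $2n$ points, viewed as $(0,2n)$-tangles, and let $\flip{a}$ be the mirror image of $a$. Put $E_a=\flip{a}a$. The \emph{multisaddle} $E_a\to\id$ is a sequence of $n$ saddles, one for each arc of $a$, performed in a fixed order with outer arcs first. It defines products
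\[
\F(aU\flip{b})\otimes\F(bU'\flip{c})\to\F(aUU'\flip{c}).
\]
The unit $e_a\in\F(a\flip{a})$ labels every circle by $1$. For $\alpha\in\Gen(a\flip{b})$ we write $|\alpha|$ for its quantum degree minus $n$.

From now on fix $0\le k\le n$ and a diagram $T$ with $N$ crossings, of which $N_\pm$ are positive and negative. Its resolutions $T_v$ are indexed by the cube $\cube^N=\{0\to1\}^N$. The lowest $n-k$ points and the highest $k$ points form the two \emph{platforms}, and $B=B^{n-k,k}\subset B^n$ consists of the matchings with no arc joining a platform to itself. Let $\Tb$ be $T$ with $n-k$ horizontal strands added below and $k$ above. We regard these strands as the platform points of $a\Tb_v\flip{b}$.

For $a,b\in B$, a generator of $a\flip{b}$ or of $a\Tb_v\flip{b}$ is \emph{retained} if each circle meets each platform at most once and all circles meeting a platform are labeled $1$. Otherwise it is \emph{discarded}. Write $A(a,b)$ and $M_v(a,b)$ for the sets of retained generators. A product with a discarded factor is a sum of discarded generators, and so is the image of a discarded generator under an edge of the cube; see \cite{CK} or \cite[Sections 2.3 and 2.4]{LLS22}. The quotients are the algebra $A^{n-k,k}$ and the bimodules $\FCK(T_v)$.

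The quantum Hochschild complex has basis $x\otimes\alpha_1\otimes\cdots\otimes\alpha_m$ in degree $m$, with $x\in M_v(a_m,a_0)$ and $\alpha_i\in A(a_{i-1},a_i)$. The faces $d_0,\dots,d_{m-1}$ multiply adjacent factors, and
\[
d_m(x\otimes\alpha_1\otimes\cdots\otimes\alpha_m)=q^{-|\alpha_m|}\,\alpha_mx\otimes\alpha_1\otimes\cdots\otimes\alpha_{m-1}.
\]
Like \cite{AGW}, we use the following algebraic fact, which underlies the definition of $\Fq$ \cite[Proposition 6.6 and Theorem C]{BPW}. We need only an abstract isomorphism.
\begin{enumerate}[label=(Q\arabic*),start=4]
\item\label{Q:HH} The module $\qHH_i(A^{n-k,k}\otimes R;\FCK(T_v)\otimes R)$ is zero for $i>0$. For $i=0$ it is isomorphic to the summand of $\Fq([T_v])$ in annular degree $n-2k$.
\end{enumerate}

\subsection{Weighted correspondences}

The Burnside category $\Burn$ is the $2$-category of finite sets, finite correspondences, and bijections of correspondences. Define $\Burn_q$ in the same way, except that a correspondence $X\xleftarrow{s}S\xrightarrow{t}Y$ carries a \emph{weight} $w\colon S\to\Z$. Weights add under composition and products, and bijections must preserve them. The \emph{linearization} of $S$ is the $R$-linear map $x\mapsto\sum_{s(\gamma)=x}q^{w(\gamma)}t(\gamma)$. Functors to $\Burn$ and $\Burn_q$ are understood to preserve composition up to coherent bijections.

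Let $K(X)\simeq\bigvee_X\mathbb{S}$ be the $K$-theory of finite sets over a set $X$. It is functorial in correspondences and is symmetric monoidal up to coherent homotopy; see \cite{EM} and \cite[Section 2.8]{LLS23}. A weighted correspondence $S$ gives an equivariant correspondence $S\times G$ from $X\times G$ to $Y\times G$, in which $(\gamma,g)$ has source $(s(\gamma),g)$ and target $(t(\gamma),q^{w(\gamma)}g)$. Thus
\[
K_G(X):=K(X\times G)\simeq\bigvee_X\Sq
\]
defines a functor from $\Burn_q$ to $\Sq$-modules, that is, to spectra with $G$-action. It takes disjoint unions to wedges and products to smash products over $\Sq$. It is $K(-)\wedge\Sq$ on correspondences of weight zero, and adding $j$ to all weights multiplies a map by $q^j$. The homology of $K_G(X)$ lies in degree zero, where $K_G$ induces the linearization tensored with $\Z[G]$.

We work with homotopy coherent diagrams of spectra. The rectifications in \cite{LLS22,AGW} replace these by equivalent strict diagrams, and so do not affect homotopy colimits. We write $\IMC$ for the iterated mapping cone of a cube.

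A \emph{path} along a sequence of saddles $Z_0\to\cdots\to Z_r$ is a sequence of generators $x_i\in\Gen(Z_i)$ such that $x_i$ occurs in the image of $x_{i-1}$ under $\FA$. By \ref{Q:pos} the corresponding entries of $\Fq$ are powers of $q$, and the \emph{weight} of the path is the sum of their exponents. It depends only on the bases chosen for $Z_0$ and $Z_r$. The paths form a weighted correspondence whose linearization is $\Fq$ of the composite.

Two consecutive saddles, supported in disjoint disks away from the seam, can be performed in either order. Between given initial and final generators the two orders have the same number of paths, which is at most two. The \emph{swap} is the unique bijection between these sets of paths if the number is at most one. Otherwise it is the ladybug matching of \cite{LS}, made with the left pair as in \cite{AKW,AGW}. This matching depends only on an oriented neighborhood of the circle and the two surgery arcs involved. We need two local facts.
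\begin{enumerate}[label=(S\arabic*)]
\item\label{S:hex} For three saddles in disjoint disks, the two ways to reverse their order by three swaps agree. This is the \emph{hexagon relation}; see \cite[Section 5]{LS} and \cite[Section 8]{LLS20}. The annular case is the restriction of the planar case to paths of constant annular degree.
\item\label{S:weight} Swaps preserve weights. By \ref{Q:trace} the two orders have the same multiset of weights, so the only case to consider is that of two paths with different weights. This case is \cite[Corollary 2.21]{AKW}.
\end{enumerate}

\begin{definition}
A \emph{surgery} $\sigma$ is a finite collection of sequences of saddles, where different sequences are supported in disjoint disks away from the seam. A \emph{shuffle} is an ordering of all the saddles which respects the order within each sequence. Let $P(\sigma)$ be the set of paths along all shuffles, modulo swaps of consecutive saddles from different sequences.
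\end{definition}

\begin{lemma}\label{lem:shuffle}
Each class in $P(\sigma)$ contains exactly one path along each shuffle. Hence $P(\sigma)$ is a weighted correspondence with linearization $\Fq(\sigma)$. If the sequences of $\sigma$ are divided into two collections $\sigma'$ and $\sigma''$, then concatenation of paths is an isomorphism $P(\sigma'')\circ P(\sigma')\cong P(\sigma)$, and these isomorphisms are associative.
\end{lemma}

\begin{proof}
Number the sequences, and call a swap \emph{sorting} if it moves a saddle ahead of one from a higher-numbered sequence. Any succession of sorting swaps terminates. Two different sorting swaps of the same path either involve four saddles, in which case they commute, or involve three consecutive saddles from three different sequences. In the second case \ref{S:hex} shows that further sorting swaps lead to a common result. By the diamond lemma, each class contains exactly one sorted path. Any shuffle can be sorted, and swaps are bijections, so the first claim follows. Weights descend to classes by \ref{S:weight}. For the last claim, use a shuffle which performs $\sigma'$ before $\sigma''$.
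\end{proof}

\subsection{The two spectra}\label{sec:spectra}

A morphism $u\le v$ in $\cube^N$ is a surgery on $[T_u]$, so Lemma \ref{lem:shuffle} gives a functor $P_L\colon\cube^N\to\Burn_q$. Rescaling basis elements by powers of $q$ changes it by a natural isomorphism. We have
\begin{equation}\label{eq:annular}
\qaX(L)\simeq\Sigma^{-N_+}\IMC(K_G\circ P_L).
\end{equation}
Indeed, $\qaX(L)$ is defined in \cite[Sections 6.6 and 7.3]{AGW} by this formula for a cube of free $G$-sets, and such a cube is determined by its vertices, edges, and square faces \cite[Proposition 4.3]{LLS17}. Its vertices are $\Gen([T_v])\times G$, and its edges are read off from $\Fq$. On a square, two paths with different integer weights are matched according to their weights. Two paths with equal weights are matched by the rule of Hu, Kriz, and Kriz \cite{HKK}, which is the ladybug matching \cite[Lemma 8.5]{LLS20}. By \ref{S:weight}, both prescriptions are the swap.

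The spectral platform algebra and bimodule \cite[Section 4]{LLS22} have a similar description. They are built from the functor of \cite{HKK}, which identifies its value on a sequence of planar saddles with the set of paths and sends an exchange of heights to the swap \cite[Section 8]{LLS20}. Thus the sets $A(a,b)$ and $M_v(a,b)$ form a category and a cube of bimodules in $\Burn$. Products and edges are given by paths between retained generators, and all associativity bijections are given by swaps. Applying $K$ gives $\mathcal{A}^{n-k,k}$, and $\X^{n-k,k}(T)=\Sigma^{-N_+}\IMC_vK(M_v)$.

Form the cyclic bar construction of these data in $\Burn$:
\[
C_m(v)=\coprod_{a_0,\dots,a_m\in B}M_v(a_m,a_0)\times A(a_0,a_1)\times\cdots\times A(a_{m-1},a_m).
\]
Give an element of the last face $d_m$ with source $(x,\alpha_1,\dots,\alpha_m)$ the weight $-|\alpha_m|$, and give the other faces and the cube edges weight zero. Since degrees add under multiplication, this is a cube of semi-simplicial objects in $\Burn_q$. Its linearization at $v$ is the quantum Hochschild complex.

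By definition \cite[Section 3.3]{AGW}, $\qTHH$ is the realization of the cyclic bar construction over $\Sq$, with the last face multiplied by $q^{-j}$ where the last factor has degree $j$. By the properties of $K_G$ listed above, this construction for the bimodule $K(M_v)\wedge\Sq$ is $K_GC_\bullet(v)$. Degeneracies do not affect the homotopy colimit, and smash products commute with mapping cones. Therefore
\begin{equation}\label{eq:qTHH}
\qTHH\bigl(\mathcal{A}^{n-k,k}\wedge\Sq;\ \X^{n-k,k}(T)\wedge\Sq\bigr)\simeq\Sigma^{-N_+}\IMC_v\,\lvert K_GC_\bullet(v)\rvert.
\end{equation}

\section{The bar construction on tangles}

\subsection{Trace maps}

Let $U$ be a flat $(2n,2n)$-tangle and let $a\in B^n$. Place $aU\flip{a}$ in the complement of the seam, so that $\flip{a}$ and $a$ face each other across it. The multisaddle joining them induces a map
\[
\tr_a\colon\F(aU\flip{a})\otimes R\to\Fq([U]).
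\]
By \ref{Q:trace}, $\tr_a$ commutes with saddles performed inside $U$.

\begin{lemma}\label{lem:trace}
For $x\in\Gen(bU\flip{a})$ and $\alpha\in\Gen(a\flip{b})$ we have $\tr_b(x\alpha)=q^{-|\alpha|}\tr_a(\alpha x)$.
\end{lemma}

\begin{proof}
Represent $x$ and $\alpha$ by dotted disks, and slice the resulting cobordisms parallel to the membrane. The middle slice of the multisaddle for $a$ is a copy of $a$. Both $\tr_b(x\alpha)$ and $\tr_a(\alpha x)$ are represented by the same two pieces, glued cyclically along $a$ and $b$. One piece contains the disks for $x$. The other piece $Y$ consists of the disks for $\alpha$ and the adjacent halves of the two multisaddles, and is a dotted cobordism from $a$ to $b$. Each half consists of $n$ disks attached along $n$ arcs, so it does not change the Euler characteristic. Hence $\deg Y=|\alpha|$. The membrane lies just after $Y$ in $\tr_b(x\alpha)$ and just before $Y$ in $\tr_a(\alpha x)$. Now apply \ref{Q:trace}.
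\end{proof}

Call a generator of $[\Tb_v]$ \emph{retained} if it has annular degree zero, labels the $n-k$ added inner circles by $v_-$, and labels the $k$ added outer circles by $v_+$. Otherwise call it \emph{discarded}. Forgetting the added circles identifies the retained generators with the generators of $[T_v]$ in annular degree $n-2k$.

\begin{lemma}\label{lem:retained}
Let $a\in B^n$ and $x\in\Gen(a\Tb_v\flip{a})$. If a retained generator occurs in $\tr_a(x)$, then $a\in B$ and $x$ is retained.
\end{lemma}

\begin{proof}
By \ref{Q:pos} we may set $q=1$. Consider a component $\Sigma$ of the cobordism which contains an added strand. Its incoming circles are trivial, and at least one of its outgoing circles is essential. The annular degree is preserved on each component, so $v_+$ and $v_-$ occur equally often on the outgoing circles of $\Sigma$. Under $\F$, a connected cobordism produces at most one outgoing label $1=v_+$, and produces one only if all incoming labels are $1$. So all incoming circles of $\Sigma$ are labeled $1$, and $\Sigma$ has exactly two essential outgoing circles, with opposite labels. Two added strands of the same platform close up to different essential circles with the same label, so they cannot both lie on $\Sigma$. Thus no circle of $a\Tb_v\flip{a}$ meets a platform twice, which forces $a\in B$, and every circle meeting a platform is labeled $1$.
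\end{proof}

\subsection{The augmented diagram}

For $v\in\cube^N$ and a word $\ba=(a_0,\dots,a_m)$ in $B$, with $m\ge-1$, set
\[
U(v,\ba)=\Tb_v\,E_{a_0}\cdots E_{a_m},\qquad Z(v,\ba)=[U(v,\ba)].
\]
A morphism $(u,\ba)\to(v,\bb)$ consists of a relation $u\le v$ and a set of positions whose deletion from $\ba$ leaves $\bb$. It determines a surgery from $Z(u,\ba)$ to $Z(v,\bb)$, with one saddle for each crossing where $u$ and $v$ differ and one multisaddle for each deleted position. These lie in disjoint disks away from the seam. By Lemma \ref{lem:shuffle}, the sets $\Gen(Z(v,\ba))$ and the correspondences $P(\sigma)$ form a functor to $\Burn_q$, for any choice of bases.

The empty word gives $[\Tb_v]$. If $m\ge0$, then all circles of $Z(v,\ba)$ are trivial, and they are the circles of
\begin{equation}\label{eq:pieces}
a_m\Tb_v\flip{a}_0,\quad a_0\flip{a}_1,\quad\dots,\quad a_{m-1}\flip{a}_m.
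\end{equation}
A generator is then a tuple $(x,\alpha_1,\dots,\alpha_m)$, which we call retained if all its entries are.

No path along a morphism leads from a discarded generator to a retained one. It suffices to check this for a cube edge or a single deletion. Between nonempty words it is the ideal property of the discarded generators. On the empty word it holds because cube edges preserve the annular degree and the labels of the added circles. Finally, deletion of the only letter of a word $(a)$ is the map $\tr_a$ at $q=1$, so Lemma \ref{lem:retained} applies.

Consequently, if a path along a composite of two morphisms has retained endpoints, then its generator at the middle object is also retained. We may therefore restrict our functor to retained generators and the classes of paths between them.

\begin{definition}
For $m\ge-1$, let $D_m(v)$ be the set of retained generators of all the $Z(v,\ba)$ with $\ba$ of length $m+1$. The restricted functor makes $D_\bullet$ a cube of augmented semi-simplicial objects in $\Burn_q$, in which $d_i$ deletes $a_i$.
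\end{definition}

We grade $D_m(v)$ by the quantum degree shifted by $\sum_iv_i+N_+-2N_--n(m+1)$. Each saddle lowers the unshifted degree by one, so all maps preserve this grading. It is the usual quantum grading of $C_m(v)$ for $m\ge0$, and of $P_L(v)$ for $m=-1$.

\begin{proposition}\label{prop:diagram}
Bases can be chosen so that the following hold.
\begin{enumerate}
\item The cube $D_{-1}$ is the summand of $P_L$ in annular degree $n-2k$.
\item The part of $D_\bullet$ with $m\ge0$ is isomorphic to $C_\bullet$, including its weights.
\item The linearization $\varepsilon$ of the augmentation $D_0(v)\to D_{-1}(v)$ sends $x\in M_v(a,a)$ to the sum of the retained terms of $\tr_a(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The added circles take no part in the saddles or swaps of $D_{-1}$, so (1) follows from \ref{Q:mon}.

For (2), first ignore the weights. By \eqref{eq:pieces} we have $D_m(v)=C_m(v)$. Given a morphism whose target is a nonempty word, cut the annulus through the middle of each surviving $E_{a_i}$. This separates the surgery into planar surgeries, each of which multiplies a cyclically consecutive run of the pieces \eqref{eq:pieces} and possibly changes $v$. These are the surgeries which define the products and edges in Section \ref{sec:spectra}, and they have the same paths and swaps. Swapping saddles from different runs does not change the path in either run. So the correspondences and composition bijections of $D_\bullet$ are those of the cyclic bar construction.

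To find the weights we choose bases. For $m\ge0$, the diagram $a_mU(v,\ba)\flip{a}_m$ consists of the pieces \eqref{eq:pieces} together with $a_m\flip{a}_m$. For all generators, retained or not, define
\[
\langle x,\alpha_1,\dots,\alpha_m\rangle=\tr_{a_m}(x\otimes\alpha_1\otimes\cdots\otimes\alpha_m\otimes e_{a_m})\in\Fq(Z(v,\ba)),
\]
and extend multilinearly. Each saddle of $\tr_{a_m}$ merges a circle of $a_m\flip{a}_m$, labeled $1$, into another circle. So at $q=1$ this element is the generator $(x,\alpha_1,\dots,\alpha_m)$. By \ref{Q:pos} it is a power of $q$ times the corresponding basis element, and we take these elements as our basis.

The map $\tr_{a_m}$ commutes with saddles inside $U(v,\ba)$. Hence the cube edges and the faces $d_i$ with $i<m$ act on this basis by their usual integer matrices. For the same reason,
\begin{equation}\label{eq:last}
d_m\langle x,\alpha_1,\dots,\alpha_m\rangle=\tr_{a_m}(x\otimes\alpha_1\otimes\cdots\otimes\alpha_m).
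\end{equation}
When $m=0$ this proves (3). When $m\ge1$, put $x'=x\otimes\alpha_1\otimes\cdots\otimes\alpha_{m-1}\otimes e_{a_{m-1}}$. By Lemma \ref{lem:trace}, the right side of \eqref{eq:last} is
\[
\tr_{a_m}(x'\alpha_m)=q^{-|\alpha_m|}\tr_{a_{m-1}}(\alpha_mx')=q^{-|\alpha_m|}\langle\alpha_mx,\alpha_1,\dots,\alpha_{m-1}\rangle.
\]
Each matrix entry is the sum of $q^{w}$ over the classes of paths with the given endpoints, and no cancellation can occur in such a sum. So every class in $d_m$ has weight $-|\alpha_m|$, and every class in another face or a cube edge has weight zero. These are the weights of $C_\bullet$.
\end{proof}

\section{Triangularity and proof of Theorem \ref{thm:main}}

\subsection{The augmentation is surjective}

The first lemma takes place entirely at $q=1$. There the map induced by a cobordism depends only on the abstract surface and on which of its boundary circles are essential.

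\begin{lemma}\label{lem:matching}
Let $U$ be a flat $(2p,2p)$-tangle. Order the essential circles of $[U]$ from the inside out, and let $c$ be a crossingless matching of them. Let $y_0$ be a labeling of the trivial circles. Then there are $a\in B^p$ and $x\in\Gen(aU\flip{a})$ such that, at $q=1$,
\[
\tr_a(x)=y_0\otimes\bigotimes_{\text{pairs of }c}(v_-\otimes v_++v_+\otimes v_-).
\]
\end{lemma}

\begin{proof}
We induct on $p$. Closed components of $U$ are not touched by $\tr_a$, so we may label them according to $y_0$ and erase them. If $U$ is now the identity, take $a=c$ and $x=e_c$. Each saddle splits a circle labeled $1$ into the two essential circles of a pair, which gives the formula.

Otherwise some arc of $U$ joins two adjacent right endpoints. Write $U=U_1U_2$, where $U_2$ is the $(2p-2,2p)$-tangle consisting of this arc and $2p-2$ through strands. The closure of $U'=U_2U_1$ is isotopic to $[U]$. Choose $a'$ and $x'$ for $U'$ by induction, and set $a=a'U_2$. Then
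\[
aU\flip{a}=a'\,U_2U_1\,U_2\flip{U}_2\,\flip{a'}
\]
is $a'U'\flip{a'}$ together with one extra circle, coming from $U_2\flip{U}_2$. Let $x$ extend $x'$ by labeling this circle $1$. The saddle for the new arc of $a$ merges the extra circle into another circle, and the remaining saddles are those for $a'$. Hence $\tr_a(x)=\tr_{a'}(x')$ at $q=1$.
\end{proof}

\begin{proposition}\label{prop:onto}
For every $v$, the $R$-linear map $\varepsilon$ of Proposition \ref{prop:diagram} is surjective.
\end{proposition}

\begin{proof}
Let $y$ be a retained generator of $[\Tb_v]$. Read the labels of its essential circles from the inside out, with $v_-$ as an opening parenthesis and $v_+$ as a closing one. The two symbols occur equally often. The word begins with $n-k$ opening parentheses and ends with $k$ closing ones. The middle part comes from $[T_v]$, so it has length at most $n$ and annular degree $n-2k$, and thus contains at most $n-k$ closing parentheses. It follows that no initial segment has more closing than opening parentheses. The word therefore determines a crossingless matching $c$, in each pair of which $y$ labels the inner circle by $v_-$ and the outer circle by $v_+$.

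Let $h(y)$ be the sum of the positions of the labels $v_+$ in the word. Apply Lemma \ref{lem:matching} to $\Tb_v$, this matching $c$, and the labels of $y$ on the trivial circles. At $q=1$ the resulting element $\tr_a(x)$ contains $y$ with coefficient $1$. Every other term is obtained from $y$ by moving some labels $v_+$ inward, and so has smaller $h$. Since $y$ occurs, Lemma \ref{lem:retained} shows that $x\in D_0(v)$. By \ref{Q:pos},
\[
\varepsilon(x)=q^jy+\sum_{h(y')<h(y)}r_{y'}\,y'
\]
for some $j\in\Z$ and $r_{y'}\in R$, where $y'$ runs over retained generators. By induction on $h$, every retained generator lies in the image of $\varepsilon$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v$. By Proposition \ref{prop:diagram}, the linearization of $D_\bullet(v)$ is the quantum Hochschild complex of $\FCK(T_v)$, augmented by $\varepsilon$ to the summand of $\Fq([T_v])$ in annular degree $n-2k$. By Proposition \ref{prop:onto}, $\varepsilon$ induces a surjection from $\qHH_0$ onto this summand. By \ref{Q:HH} these are free $R$-modules of the same finite rank, so the surjection is an isomorphism, and the higher homology vanishes. The augmented complex is therefore exact. It is a bounded below complex of free $R$-modules, so it is contractible and remains exact after tensoring with $\Z[G]$.

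Applying $K_G$ to $D_\bullet$ and realizing gives a map of cubes of graded spectra with $G$-action,
\begin{equation}\label{eq:map}
\lvert K_GC_\bullet(v)\rvert\longrightarrow K_GD_{-1}(v).
\end{equation}
Each $K_GD_m(v)$ is a wedge of copies of the sphere spectrum. The skeleton filtration and the exactness just proved show that \eqref{eq:map} is an isomorphism on homology at each vertex. Both sides are connective, so it is a weak equivalence by Whitehead's theorem. Now take iterated mapping cones and desuspend $N_+$ times. By \eqref{eq:qTHH} the source becomes the required $\qTHH$. By \eqref{eq:annular} and Proposition \ref{prop:diagram}(1), the target becomes $\qaX(L;n-2k)$.

Finally, the cyclic bar construction of $\mathcal{A}^n$ splits as a wedge over $k$, and every generator of every $[T_v]$ has annular degree $n-2k$ for some $0\le k\le n$. Taking the wedge over $k$ gives the second equivalence.
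\end{proof}

\end{document}
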